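\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\pw}{pw}

\title[Products of $2n+1$ palindromes]{Every element of an $n$-generator nilpotent or metabelian group is a product of $2n+1$ palindromes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge 2$, we prove that the free metabelian group of rank $n$ has palindromic width $2n+1$, and that the free nilpotent group of rank $n$ has palindromic width $2n-1$ in classes $2$ and $3$ and $2n+1$ in all higher classes. We also prove that palindromic length is not computable in free nilpotent groups of class $6$ and large rank.
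\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with generators $x_1,\dots,x_n$. Each element of $G$ is represented by a word
$$
u=x_{i_1}^{\varepsilon_1}\cdots x_{i_l}^{\varepsilon_l},\qquad \varepsilon_j=\pm1 .
$$
We write $\bar u=x_{i_l}^{\varepsilon_l}\cdots x_{i_1}^{\varepsilon_1}$ for the \emph{reverse} of this word.

\begin{definition}
An element of $G$ is a \emph{palindrome} if it is represented by a word, possibly empty, which agrees with its reverse letter by letter. The \emph{palindromic length} of $g\in G$ is the least number of palindromes with product $g$. The \emph{palindromic width} $\pw(G)$ is the supremum of these lengths.
\end{definition}

These quantities have been studied in several families of groups. In \cite{BST}, it is proved that nonabelian free groups have infinite palindromic width, a result which was extended to almost all free products in \cite{BT}. Finite bounds were obtained for wreath products with $\Z^r$ in \cite{RS}, for solvable groups of derived length three in \cite{BG3}, and for simple groups with suitable generators in \cite{FT}. The elements of length two and three in a free group are described in \cite{Fr}, and an algorithm for the length of an arbitrary element is given in \cite{Li} (see also \cite{DFNT}).

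Let $F$ be the free group on $x_1,\dots,x_n$ and let $F=\gamma_1\ge\gamma_2\ge\cdots$ be its lower central series. Thus $N_{n,c}=F/\gamma_{c+1}$ is the free nilpotent group of class $c$ and $F/F''$ is the free metabelian group. Bardakov and Gongopadhyay \cite{BG1,BG2} proved that $\pw(N_{n,1})=n$, that $\pw(N_{2,2})=3$, and that
$$
2n-2\le \pw(N_{n,c})\le 3n,\qquad \pw(N_{n,2})\le 3n-3,\qquad \pw(F/F'')\le 4n-1
$$
for $n,c\ge2$. They also gave the bound $5n$ for \emph{abelian-by-nilpotent} groups, that is, for groups having an abelian normal subgroup with nilpotent quotient. Our first result lowers this bound.

\begin{theorem}\label{main}
Let $n\ge 2$. Every element of an abelian-by-nilpotent group with generators $x_1,\dots,x_n$ is a product of $2n+1$ palindromes.
\end{theorem}

The problem of finding $\pw(N_{n,c})$ was posed in \cite[Problem 1(1)]{BG1}, and Riley and Sale \cite[Question 6.4]{RS} asked for the value of $\pw(F/F'')$. It turns out that Theorem \ref{main} gives the answer to both, except in the smallest classes.

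\begin{theorem}\label{exact}
Let $n\ge2$. Then $\pw(F/F'')=2n+1$ and
$$
\pw(N_{n,c})=\begin{cases}2n-1&\text{if } c=2,3;\\ 2n+1&\text{if } c\ge4.\end{cases}
$$
\end{theorem}

The second half of the problem of Bardakov and Gongopadhyay \cite[Problem 1(2)]{BG1} asks for an algorithm which finds the palindromic length of a given element of $N_{n,c}$. In contrast with the case of free groups, there is none.

\begin{theorem}\label{undec}
For every sufficiently large fixed $n$, no algorithm decides whether a given element of $N_{n,6}$ is a product of $2n-1$ palindromes.
\end{theorem}

We do not know the least class for which the length fails to be computable. We also leave open the exact width of the free solvable groups of derived length three or more, for which Theorem \ref{exact} gives the lower bound $2n+1$.

In what follows, $u^v=v^{-1}uv$ and $[u,v]=u^{-1}u^v$ for elements of a group. We write $e_1,\dots,e_n$ for the standard basis of $\Z^n$ and put $e_0=e_{n+1}=0$. Lie algebras appear only in the proof of Theorem \ref{undec}.

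\section{The algorithm}

We prove Theorem \ref{main} by constructing the palindromes. Given $g\in F$, we first choose $2n+1$ palindromes whose product is $g$ modulo $\gamma_3$. We then adjust them along the lower central series, without changing their number.

\subsection{Palindromes and reflections}

Let $W=F\rtimes\langle y_0\rangle$, where $y_0^2=1$ and $y_0x_iy_0=x_i^{-1}$. Put $x_0=1$ and $y_i=x_iy_0$. Then $W$ is the free product of the $n+1$ groups $\langle y_0\rangle,\dots,\langle y_n\rangle$ of order two, and $F$ consists of the products of an even number of the $y_i$. A conjugate of $y_i$ is called a \emph{reflection of type $i$}.

The palindromes of $F$ are the elements $p=ux_i\bar u$ with $u\in F$ and $0\le i\le n$. We say that such a palindrome has \emph{type $i$}. Since $\bar u=y_0u^{-1}y_0$, we have $py_0=uy_iu^{-1}$. Hence $p\mapsto py_0$ is a bijection from palindromes to reflections which preserves types. This correspondence appears in \cite{BRR} for palindromes of odd length and is applied to palindromic length in free groups in \cite{Li}.

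To palindromes $p_1,\dots,p_k$ we attach the reflections $t_j=y_0^{j-1}p_jy_0^{j}$, so that
\begin{equation}\label{dict}
p_1\cdots p_k\,y_0^k=t_1\cdots t_k .
\end{equation}
Every sequence of $k$ reflections arises in this way. Thus, for a normal subgroup $N$ of $F$, the image of $g$ in $F/N$ is a product of $k$ palindromes if and only if $Ngy_0^k$ contains a product of $k$ reflections.

\subsection{The starting point}\label{start}

Give $\Z^n\times\frac12\Lambda^2\Z^n$ the group law
$$
(a,\omega)(b,\eta)=\left(a+b,\ \omega+\eta+\tfrac12\,a\wedge b\right).
$$
The assignment $x_i\mapsto(e_i,0)$ sends $[x_i,x_j]$ to $(0,e_i\wedge e_j)$. It therefore embeds $F/\gamma_3$ in this group and identifies $\gamma_2/\gamma_3$ with $\{0\}\times\Lambda^2\Z^n$. Reversal acts by $(a,\omega)\mapsto(a,-\omega)$, and
$$
(b,\omega)(e_i,0)(b,-\omega)=(2b+e_i,0).
$$
So the images of the palindromes of type $i$ are exactly the pairs $(a,0)$ with $a\equiv e_i\pmod 2$. This is the normal form of \cite{BG2} in other coordinates. We call a vector \emph{admissible} if it has at most one odd coordinate.

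Let $(\alpha,\omega)$ be the image of $g$. Suppose that $a_1,\dots,a_{2s+1}$ are admissible vectors with sum $\alpha$, and put $d_i=a_{2i-1}+a_{2i}$ for $1\le i\le s$. The product of the $(a_j,0)$ is $(\alpha,\eta)$, where
\begin{equation}\label{area}
\eta=\frac12\sum_i a_{2i-1}\wedge d_i+\frac12\sum_{i<j}d_i\wedge d_j+\frac12\Big(\sum_i d_i\Big)\wedge\alpha .
\end{equation}
Both $(\alpha,\omega)$ and $(\alpha,\eta)$ come from $F$, so $\omega-\eta\in\Lambda^2\Z^n$.

\begin{lemma}\label{slide}
Suppose that $\omega-\eta=\sum_i w_i\wedge d_i$ with $w_i\in\Z^n$. Then the $a_j$ can be changed, keeping the $d_i$ and the residues of the $a_j$ modulo $2$, so that the product of the $(a_j,0)$ is $(\alpha,\omega)$.
\end{lemma}

\begin{proof}
Add $2w_i$ to $a_{2i-1}$, subtract it from $a_{2i}$, and apply \eqref{area}.
\end{proof}

After renumbering the generators, we may assume that the odd coordinates of $\alpha$ are the first $m$, where $0\le m\le n$. Put $\mu=\max(m,1)$. The \emph{initial configuration} has $s=n$ and is given by the table
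\begin{equation}\label{table}
\begin{array}{|c|c|c|c|}\hline
 & a_{2i-1} & a_{2i} & d_i\\ \hline
1\le i<\mu & e_i & 0 & e_i\\
\mu\le i\le n & e_i & -e_{i+1} & e_i-e_{i+1}\\ \hline
\end{array}
\end{equation}
together with $a_{2n+1}=\alpha-(e_1+\dots+e_\mu)$. These vectors are admissible and have sum $\alpha$. Moreover, $d_1,\dots,d_n$ is a basis of $\Z^n$.

\subsection{The adjustment step}

The next lemma is a variant of a standard fact on commutators with an abelian normal subgroup (compare \cite[Lemma 3]{AR}).

\begin{lemma}\label{adjust}
Let $A$ be an abelian normal subgroup of a group, let $t_1,\dots,t_k$ be elements of that group, and put $H=\langle t_1,\dots,t_k\rangle$. Then
$$
\{t_1^{u_1}\cdots t_k^{u_k}:\ u_1,\dots,u_k\in A\}=t_1\cdots t_k\,[A,H].
$$
\end{lemma}

\begin{proof}
Write $A$ additively, as a right module. We have $t^u=t[t,u]$ and $[t,u]=u(1-t)$. Hence the set on the left is $t_1\cdots t_kB_1$, where
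$$
B_j=\sum_{i\ge j}A(1-t_i)t_{i+1}\cdots t_k .
$$
We claim that $B_j=\sum_{i\ge j}A(1-t_i)$. This is clear for $j=k$. If it holds for $j+1$, then $at_{j+1}\cdots t_k\equiv a\pmod{B_{j+1}}$ for all $a\in A$, so it holds for $j$. In particular, $B_1=\sum_iA(1-t_i)=[A,H]$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The group in the theorem is a quotient of $F/[\gamma_c,\gamma_c]$ for some $c\ge2$. Put $k=2n+1$. By \eqref{dict}, we need reflections with $t_1\cdots t_k\equiv gy_0$ modulo $[\gamma_c,\gamma_c]$.

\smallskip

{\bf First step:} Apply Lemma \ref{slide} to the initial configuration. Its hypothesis holds because the $d_i$ form a basis. Choose palindromes $p_j\in F$ with images $(a_j,0)$. The corresponding reflections satisfy
$$
t_1\cdots t_k\equiv gy_0\pmod{\gamma_3}.
$$
Let $H=\langle t_1,\dots,t_k\rangle$. The element $t_{2i-1}t_{2i}=p_{2i-1}p_{2i}$ has image $d_i$ in $F/\gamma_2$, so $H\cap F$ maps onto $F/\gamma_2$. A subgroup of a nilpotent group which maps onto the abelianization is the whole group. Therefore
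\begin{equation}\label{onto}
H\cap F\ \text{ maps onto }\ F/\gamma_l\quad\text{for every } l.
\end{equation}
From now on the $t_j$ will only be conjugated by elements of $\gamma_2$. This does not change them modulo $\gamma_2$, so \eqref{onto} remains true.

\smallskip

{\bf Step $l$, $3\le l\le c$} (there are no such steps if $c=2$): Suppose that the product is correct modulo $\gamma_l$. The group $A=\gamma_{l-1}/\gamma_{l+1}$ is normal in $W/\gamma_{l+1}$, and it is abelian since $2l-2\ge l+1$. By \eqref{onto},
$$
[A,H]\supseteq[A,F]=\gamma_l/\gamma_{l+1}.
$$
By Lemma \ref{adjust}, we can conjugate the $t_j$ by elements of $\gamma_{l-1}$ so that the product becomes correct modulo $\gamma_{l+1}$.

\smallskip

{\bf Last step:} The product is now correct modulo $\gamma_{c+1}$. Take $A=\gamma_c/[\gamma_c,\gamma_c]$. The action of $F$ on $A$ factors through $F/\gamma_c$, so \eqref{onto} gives
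$$
[A,H]\supseteq[A,F]=\gamma_{c+1}/[\gamma_c,\gamma_c].
$$
One more application of Lemma \ref{adjust} makes the product correct modulo $[\gamma_c,\gamma_c]$. \qed

\subsection{An example}

Take $n=2$ and write $x=x_1$, $y=x_2$ and $z=[x,y]$. Let us represent $g=z^r$, with $r\ge1$, in the free metabelian group. Here $\alpha=0$ and $\omega=re_1\wedge e_2$. The first step, with $w_1=0$ and $w_2=re_1$, gives
$$
x\cdot y^{-1}\cdot x^ryx^r\cdot x^{-2r}\cdot x^{-1}=z^{f},\qquad f=x^{-2}+\dots+x^{-r-1},
$$
where Laurent polynomials in $x$ act on $F'/F''$ by conjugation. The polynomial $f-r$ is divisible by $1-x^{-1}$. Let $u$ be a word representing $z^{(f-r)/(1-x^{-1})}$. Conjugating the first four reflections by $u$, we arrive at
$$
z^r=(u^{-1}x\,\bar u^{-1})\,(\bar u\,y^{-1}u)\,(u^{-1}x^ryx^r\,\bar u^{-1})\,(\bar u\,x^{-2r}u)\,(x^{-1}).
$$

\section{Small classes}

\begin{prop}\label{small}
For $n\ge2$, every element of $N_{n,3}$ is a product of $2n-1$ palindromes.
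\end{prop}

\begin{proof}
Combine Lemmas \ref{classtwo} and \ref{classthree} below.
\end{proof}

\begin{lemma}\label{classtwo}
Every $g\in F$ is congruent modulo $\gamma_3$ to a product of $2n-1$ palindromes among which at most one of the types $0,1,\dots,n$ is missing.
\end{lemma}

\begin{proof}
We keep the notation of Section \ref{start}, now with $s=n-1$.

\smallskip

i) $m\ge1$. Use the pairs of \eqref{table} with $i\le n-1$, followed by
$$
a_{2n-1}=\alpha-(e_1+\dots+e_m)+e_n\equiv e_n\pmod 2 .
$$
All the types $1,\dots,n$ occur. Since $d_1,\dots,d_{n-1}$ are all but one of the vectors of a basis, we have $\sum_{i<n}\Z^n\wedge d_i=\Lambda^2\Z^n$, and Lemma \ref{slide} applies.

\smallskip

ii) $m=0$. For $w\in\{e_1,e_2\}$, use the $n-1$ pairs
$$
(e_2,-e_3),\ \dots,\ (e_{n-1},-e_n),\ (e_n,2w-e_2),
$$
followed by $\alpha-2w$. When $n=2$ only the last pair is present. All the types except $1$ occur.

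Define $\pi:\Z^n\to\Z^2$ by $\pi(e_1)=e_1$ and $\pi(e_i)=e_2$ for $i\ge2$, and use the same letter for the induced map on exterior squares. The sums of the first $n-2$ pairs span the kernel of $\pi$ in $\Z^n$, and the sum of the last pair maps to $2w$. Hence $\sum_i\Z^n\wedge d_i$ is the inverse image of $2\Lambda^2\Z^2$ under $\pi$. By \eqref{area},
$$
\pi(\eta)=e_2\wedge w+w\wedge\pi(\alpha)\equiv e_2\wedge w\pmod{2\Lambda^2\Z^2}.
$$
In particular, $\pi(\omega)\in\Lambda^2\Z^2$. The two choices of $w$ give the two possible residues, so Lemma \ref{slide} applies to one of them.
\end{proof}

\begin{lemma}\label{classthree}
Suppose that $g$ is congruent modulo $\gamma_3$ to a product of $k$ palindromes among which at most one type is missing. Then $g$ is congruent modulo $\gamma_4$ to a product of $k$ palindromes.
\end{lemma}

\begin{proof}
Let $H$ be generated by the corresponding reflections and let $A=\gamma_2/\gamma_4$. By Lemma \ref{adjust}, it suffices to show that $[A,H]$ contains $\gamma_3/\gamma_4$. Every reflection acts on $\gamma_3/\gamma_4$ by inversion, so $[A,H]$ contains all its squares. We may therefore work in $\bar A=\gamma_2/\gamma_3^2\gamma_4$, and we must show that $[\bar A,H]$ contains $B=\gamma_3/\gamma_3^2\gamma_4$.

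The group $W$ acts trivially on $B$ and on $\bar A/B$. So the commutator map $\bar A\times W\to B$ is a homomorphism in each variable, and $[\bar A,H]$ is the sum of the groups $[\bar A,y_j]$ over the types $j$ which occur. The sum over all the types is $B$. It remains to prove, for every $i$, that
$$
[\bar A,y_i]\subseteq\sum_{j\ne i}[\bar A,y_j].
$$
It is enough to consider the elements $z_{ab}=[x_a,x_b]$ of $\bar A$ with $a\ne b$ in $\{1,\dots,n\}$. From $z_{ab}^{y_0}=(x_ax_b)z_{ab}(x_ax_b)^{-1}$ we get, in additive notation,
$$
[z_{ab},y_0]+[z_{ab},y_a]+[z_{ab},y_b]=0 .
$$
This deals with $i\in\{0,a,b\}$. For the other values of $i$, use the Jacobi identity
$$
[z_{ab},x_i]+[z_{bi},x_a]+[z_{ia},x_b]=0
$$
and substitute $x_j=y_jy_0$.
\end{proof}

\section{The proofs of Theorems \ref{exact} and \ref{undec}}

\subsection{Proof of Theorem \ref{exact}}

The upper bounds follow from Theorem \ref{main} and Proposition \ref{small}. The width does not increase on passing to a quotient, so it remains to prove that
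$$
\pw(F/\gamma_3)\ge2n-1\qquad\text{and}\qquad \pw(F/F''\gamma_5)\ge2n+1 .
$$
As in \cite{BG2}, we begin by counting types.

For the first inequality, take
$$
g=\prod_{0\le a<b\le n}(y_ay_b)^2\in F,
$$
with the factors in any order. Suppose that $g$ is congruent modulo $\gamma_3$ to a product of $2n-2$ reflections. Since $g$ is trivial in $W/W'\cong(\Z/2\Z)^{n+1}$, each type occurs an even number of times. Hence two types $i<j$ are missing. Map $W$ to the dihedral group of order $8$ by sending $y_i,y_j$ to generating involutions and the other $y_a$ to $1$. This kills $\gamma_3$ and all the reflections in the product, but it does not kill $g$, a contradiction.

For the second inequality, take
\begin{equation}\label{hard}
g=\prod_{0\le a<b\le n}(y_ay_b)^4\ \prod_{l=0}^{n}\left[(y_ly_{l+1})^2,(y_ly_{l+2})^2\right]\in F,
\end{equation}
with subscripts modulo $n+1$. Suppose that $g\equiv t_1\cdots t_{2n}$ modulo $F''\gamma_5$ for some reflections $t_1,\dots,t_{2n}$. Again each type occurs an even number of times, so some type $i$ is missing.

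If a second type $j$ is missing, we map $W$ as before, this time to the dihedral group of order $16$. That group is metabelian of class $3$, so the map kills $F''\gamma_5$. It also kills $t_1,\dots,t_{2n}$. The commutators in \eqref{hard} become commutators of rotations, so $g$ has the same image as $(y_iy_j)^4$, which is not $1$. This is impossible. Thus each type $j\ne i$ occurs exactly twice.

Let $W_i$ be the subgroup of index two consisting of the words with an even number of letters $y_i$. A reflection of type $j\ne i$ is conjugate under $W_i$ to $y_j$ or to $y_iy_jy_i$. Our two reflections of type $j$ must be conjugate to the same one of these, which we call $s_j$. Indeed, otherwise $t_1\cdots t_{2n}$ would map to the central involution of the dihedral group of order $8$ attached to $y_i,y_j$, whereas \eqref{hard} maps to $1$ there.

Let $D=\langle u,v\rangle$ be dihedral of order $8$, with $u^2=v^2=1$. Let $E=(D\times D)\rtimes\langle\sigma\rangle$, where the involution $\sigma$ interchanges the two factors. Put $u_{i+1}=u$ and $u_j=v$ for $j\ne i,i+1$. Define $\varphi:W\to E$ by
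$$
\varphi(y_i)=\sigma,\qquad \varphi(s_j)=(1,u_j)\quad(j\ne i).
$$
We check that $\varphi$ kills $F''\gamma_5$. The group $E$ is a Sylow $2$-subgroup of the symmetric group on eight letters and has class $4$, so $\varphi(\gamma_5)=1$. The quotient of $E$ by the abelian group $\langle uv\rangle\times\langle uv\rangle$ is dihedral of order $8$, and the images of $y_0,\dots,y_n$ all lie outside its cyclic subgroup of order $4$. Hence $F$ maps into that cyclic subgroup. It follows that $\varphi(F')$ is abelian and $\varphi(F'')=1$.

Let $\varphi_1:W_i\to D$ be the first coordinate of $\varphi$. It kills $t_1,\dots,t_{2n}$, so $\varphi_1(g)=1$. On the other hand,
$$
\varphi_1\big((y_iy_j)^2\big)=\varphi_1\big((y_jy_i)^2\big)=u_j\qquad(j\ne i),
$$
while for $a,b\ne i$ the element $\varphi_1((y_ay_b)^2)$ is a square in $D$, and so is central of order at most $2$. Therefore $\varphi_1$ kills all the fourth powers in \eqref{hard}. It also kills the commutators with $l\ne i$, because at least one of their entries becomes central. The commutator with $l=i$ gives $\varphi_1(g)=[u,v]\ne1$. This contradiction finishes the proof. \qed

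\subsection{Proof of Theorem \ref{undec}}

Let $K=\Z[1/30]$. We use two known results. The first is the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}: there is a polynomial $Q_0(a,\mathbf u)$ over $\Z$ such that the set $\mathcal A$ of integers $a$ for which it has an integer zero $\mathbf u$ is not computable. The second goes back to J.~Robinson \cite{Ro} (see \cite[Chapter 4]{Sh}): for each prime $p$ there is a polynomial $R_p(u,\mathbf z)$ over $\Z$ which, for $u\in\Q$, has a rational zero $\mathbf z$ if and only if $p$ does not divide the denominator of $u$.

\begin{lemma}\label{dioph}
There is a polynomial $Q(a,v_1,\dots,v_r)$ over $\Z$, of degree at most $4$ in the $v_i$, which has a zero in $\Z^r$ if $a\in\mathcal A$ and has no zero in $K^r$ if $a\in\Z\setminus\mathcal A$.
\end{lemma}

\begin{proof}
To the equation $Q_0(a,\mathbf u)=0$ add the equations $R_p(u_i,\mathbf z_{i,p}/d)=0$ for all $i$ and $p=2,3,5$. Here $d=1+d_1^2+\dots+d_4^2$, the $\mathbf z_{i,p}$ and $d_j$ are new unknowns, and denominators are cleared. If $a\in\mathcal A$, the system has an integer solution by the four-square theorem. In any solution over $K$ we have $d\ne0$, so the $u_i$ are integers and $a\in\mathcal A$. Finally, introduce unknowns for products to make all the equations at most quadratic, and take the sum of their squares.
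\end{proof}

We work in the free associative algebra $K\langle X_1,\dots,X_n\rangle$ modulo the terms of degree at least $7$. Brackets now denote Lie brackets. Let $L$ be the Lie ring over $\Z$ generated by the $X_i$. Up to degree $6$, the exponential, logarithmic and Baker--Campbell--Hausdorff series have coefficients in $K$. We identify $N_{n,6}$ with its image under the Magnus embedding $x_i\mapsto\exp X_i$ (see \cite[Chapter 5]{MKS}).

Reversal extends to the anti-automorphism of the algebra which fixes each $X_i$. It multiplies a Lie element of degree $l$ by $(-1)^{l-1}$. So the logarithm of a palindrome is \emph{odd}, meaning that it has only terms of odd degree.

There is a power $\Delta$ of $30$ such that $\exp(\Delta L)\subseteq N_{n,6}$. Indeed, write $\exp b$ as an ordered product of rational powers of the basic commutators. Solving for the exponents degree by degree, we see that they are polynomials over $K$, without constant term, in the coordinates of $b$. They are therefore integers when $b\in\Delta L$ for a suitable $\Delta$. Moreover,
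\begin{equation}\label{oddpal}
\exp b\ \text{ is a palindrome for every odd } b\in2\Delta L,
\end{equation}
because it equals $u\bar u$ with $u=\exp(b/2)$.

The next lemma gives a sufficient condition for being a product of $2n-1$ palindromes, and the one after it gives a necessary condition.

\begin{lemma}\label{suff}
There is a power $M$ of $30$, divisible by $\Delta$ and depending only on $n$, such that
$$
\exp\Big(M^2\sum_{i=1}^{n-1}[a_i,b_i]\Big)
$$
is a product of $2n-1$ palindromes whenever the $a_i,b_i\in L$ are odd.
\end{lemma}

\begin{proof}
Put $s=n-1$. In the free nilpotent Lie algebra of class $6$ over $K$ on symbols $A_1,B_1,\dots,A_s,B_s$, we shall find odd elements $c_j$ with
\begin{equation}\label{univ}
\exp c_1\cdots\exp c_{2s+1}=\exp\sum_i[A_i,B_i].
\end{equation}
Start from
$$
c_{2j-1}=2A_j-\sum_{i<j}B_i,\qquad c_{2j}=B_j-c_{2j-1},\qquad c_{2s+1}=-\sum_iB_i .
$$
The computation in \eqref{area} shows that the logarithms of the two sides of \eqref{univ} agree in degrees $1$ and $2$. The span of the sums $c_j+c_{j+1}$ contains the $B_i$, hence $c_{2s+1}$, hence all the $c_j$. So these sums span the part of degree $1$.

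Suppose that the logarithms first differ in degree $l\ge3$. If $l$ is odd, we correct the error by adding an element of degree $l$ to $c_1$. If $l$ is even, let $v$ have degree $l-1$ and replace $(c_j,c_{j+1})$ by $(c_j+v,c_{j+1}-v)$. Up to terms of degree greater than $l$, this adds $\frac12[v,c_j+c_{j+1}]$ to the logarithm of the product. Every element of degree $l$ is a sum of such changes, so again the error can be corrected. The $c_j$ stay odd and keep their linear parts. This proves \eqref{univ}.

Now substitute $A_i=Ma_i$ and $B_i=Mb_i$, where $M$ is divisible by $2\Delta$ times a common denominator of the coefficients of the $c_j$, and apply \eqref{oddpal}.
\end{proof}

For $w\in L$ and a monomial $m$ in the $X_i$, define the bilinear form
$$
\beta_m(\xi,\eta)=\sum_{i,j}\xi_i\eta_j\cdot(\text{coefficient of }X_i\,m\,X_j\text{ in }w).
$$

\begin{lemma}\label{nec}
Let $w\in L$ have terms of degrees $4$ and $6$ only, and suppose that $\exp(M^2w)$ is a product of $2n-1$ palindromes. Then there is an integer matrix $C$ with $n$ columns such that the following hold over $\FF=\Q$ and over $\FF=\FF_p$ for every prime $p\ge7$. Here $m,m'$ are arbitrary monomials of degree $2$.
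\begin{itemize}
\item[i)] The kernel of $C$ in $\FF^n$ is nonzero, and $\beta_m(\xi,\xi)=0$ for every $\xi$ in it.
\item[ii)] If this kernel is spanned by $\xi$, and the linear forms $\beta_m(\xi,\cdot)$ and $\beta_{m'}(\cdot,\xi)$ are zero, then $\beta_{mm'}(\xi,\xi)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $k=2n-1$ and write $\exp(M^2w)=1+M^2w=p_1\cdots p_k$. Reversing, we get $1-M^2w=p_k\cdots p_1$. With $P_a=p_a-1$, subtraction gives
\begin{equation}\label{diff}
2M^2w=\sum_{a<b}P_a\,p_{a+1}\cdots p_{b-1}\,P_b-\sum_{a>b}P_a\,p_{a-1}\cdots p_{b+1}\,P_b .
\end{equation}
Let $c_a=\sum_iC_{ai}X_i$ be the linear part of $P_a$. This defines the $k\times n$ integer matrix $C$.

Extend scalars from $K$ to $\FF$, and give $\FF^k$ the alternating form
$$
\langle u,v\rangle=\sum_{a<b}(u_av_b-u_bv_a).
$$
As $k$ is odd, its radical is spanned by $\varepsilon=(1,-1,1,\dots,1)$. So the form is nondegenerate on the hyperplane $\Pi=\{u:\sum_au_a=0\}$, which has dimension $2n-2$. Let $I$ be the image of $C$. We have $I\subseteq\Pi$ because $\sum_ac_a=0$, and the terms of degree $2$ in \eqref{diff} show that $I$ is isotropic. Hence $\dim I\le n-1$ and $\ker C\ne0$.

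Let $\xi\in\ker C$. Consider the left contraction $X_if\mapsto\xi_if$ and the right contraction $fX_i\mapsto\xi_if$. Since $\log p_a$ is odd, we have $P_a=c_a+c_a^2/2$ up to terms of degree at least $3$. Therefore neither contraction of $P_a$ has terms of degree $0$ or $1$. Let $\lambda(m)_a$ and $\kappa(m)_a$ be the coefficients of $m$ in the left and the right contraction of $P_a$, respectively. Contracting \eqref{diff} at both ends and comparing coefficients, we obtain, for every $\eta\in\FF^n$,
\begin{align*}
2M^2\beta_m(\xi,\eta)&=\langle\lambda(m),C\eta\rangle,\\
2M^2\beta_{m'}(\eta,\xi)&=\langle C\eta,\kappa(m')\rangle,\\
2M^2\beta_{mm'}(\xi,\xi)&=\langle\lambda(m),\kappa(m')\rangle .
\end{align*}
The first formula with $\eta=\xi$ proves i).

Under the hypotheses of ii), we have $\dim I=n-1$. So $I$ is its own orthogonal complement in $\Pi$, and its orthogonal complement in $\FF^k$ is the isotropic space $I+\FF\varepsilon$. By the first two formulas, $\lambda(m)$ and $\kappa(m')$ lie in this space. The third formula then gives $\beta_{mm'}(\xi,\xi)=0$.
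\end{proof}

We now encode the polynomial $Q$ of Lemma \ref{dioph}. Let $(\xi_{ij})_{0\le i,j\le r}$ be a symmetric matrix of variables. Given $a\in\Z$, we can compute an integral quadratic form $q_1$ in the $\xi_{ij}$ which becomes $Q(a,v_1,\dots,v_r)$ when $\xi_{ij}=v_iv_j$ and $v_0=1$. Let $q_2,\dots,q_e$ be the $2\times2$ minors of the matrix. Write $q_\rho=\sum_{\mu,\nu}q_\rho^{\mu\nu}\xi_\mu\xi_\nu$ with integer coefficients, where $\mu,\nu$ run over the pairs $ij$ with $i\le j$.

For the letters $X_1,\dots,X_n$ we take the $Y_{ij}$ with $0\le i\le j\le r$, together with the \emph{auxiliary letters}
$$
S,\quad T_1,\dots,T_r,\quad U_0,\dots,U_e,\quad V_0,\dots,V_e .
$$
Their number $n$ does not depend on $a$. For an auxiliary letter $A$, let $A'$ be the next one in this list, read cyclically. Put $Z=Y_{00}$ and $J_\rho=[U_\rho,V_\rho]$, and define
\begin{equation}\label{w}
\begin{split}
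w={}&\sum_{A}\big[A,[A,[A,A']]\big]+\sum_{\rho=1}^e\sum_{\mu,\nu}q_\rho^{\mu\nu}\big[Y_\mu,[Y_\nu,J_\rho]\big]\\
&+\big[Z,[S,J_0]\big]+\sum_{i=1}^r\Big[Y_{ii},\big[[T_i,[T_i,Y_{ii}]],J_0\big]\Big].
\end{split}
\end{equation}
The last sum has degree $6$ and the other terms have degree $4$. The element $g_a=\exp(M^2w)$ lies in $N_{n,6}$, and a word representing it can be computed from $a$. We claim that $g_a$ is a product of $2n-1$ palindromes if and only if $a\in\mathcal A$.

\smallskip

Suppose first that $a\in\mathcal A$, and let $(v_1,\dots,v_r)$ be an integer zero of $Q$. Put
$$
\delta=\sum_{i=1}^rv_i^4\,[T_i,[T_i,Z]].
$$
Let $\mathcal H$ consist of $S+\delta$, the auxiliary letters other than $S$, and the elements $Y_{ij}-v_iv_jZ$ with $(i,j)\ne(0,0)$. These are $n-1$ odd elements of $L$. Put $\mathcal E=\sum_{h\in\mathcal H}[h,L]$. By the Jacobi identity, $[f,L]\subseteq\mathcal E$ for every $f$ in the Lie ring generated by $\mathcal H$. Consequently, $\mathcal E$ contains every iterated bracket with at least two entries of which at most one lies outside $\mathcal H$.

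In \eqref{w}, substitute
$$
Y_{ij}=(Y_{ij}-v_iv_jZ)+v_iv_jZ,\qquad S=(S+\delta)-\delta,
$$
and expand. Modulo $\mathcal E$, only the brackets with at least two entries equal to $Z$ or $\delta$ remain. Those with two or more entries $\delta$ have degree at least $8$ and vanish. Thus
$$
w\equiv\sum_{\rho=1}^eq_\rho\big((v_iv_j)\big)\,[Z,[Z,J_\rho]]-[Z,[\delta,J_0]]+[Z,[\delta,J_0]]=0\pmod{\mathcal E}.
$$
So $w=\sum_{h\in\mathcal H}[h,b_h]$ with $b_h\in L$. Since $w$ has only terms of even degree, we may replace each $b_h$ by its odd part. Lemma \ref{suff} now shows that $g_a$ is a product of $2n-1$ palindromes.

\smallskip

Suppose conversely that $g_a$ is such a product, and let $C$ be given by Lemma \ref{nec}. We index the coordinates of vectors by the letters, writing $\xi_{ij}$ for the coordinate of $Y_{ij}$. No pair $\{A,A'\}$ is contained in $\{S,U_0,V_0\}$ or equals some $\{U_\rho,V_\rho\}$. Expanding \eqref{w} with the help of
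\begin{align*}
[A,[A,[A,A']]]&=A^3A'-3A^2A'A+3AA'A^2-A'A^3,\\
[Y,[Y',J]]&=YY'J-YJY'-Y'JY+JY'Y,
\end{align*}
we therefore find that
\begin{align}
\beta_{AA'}(\xi,\xi)&=-3\xi_A^2,\label{b1}\\
\beta_{U_\rho V_\rho}(\xi,\xi)&=-2q_\rho(\xi)\qquad(1\le\rho\le e),\label{b2}\\
\beta_{U_0V_0}(\xi,\eta)&=-\xi_{00}\eta_S-\xi_S\eta_{00},\label{b3}\\
\beta_{T_iT_i}(\eta,\xi)&=\eta_{T_i}\xi_{T_i'}-\eta_{T_i'}\xi_{T_i},\label{b4}\\
\beta_{U_0V_0T_iT_i}(\xi,\xi)&=-\xi_{ii}^2\qquad(1\le i\le r).\label{b5}
\end{align}

Let $\FF$ be $\Q$ or $\FF_p$ with $p\ge7$. By Lemma \ref{nec} i), \eqref{b1} and \eqref{b2}, every $\xi$ in the kernel of $C$ over $\FF$ has all its auxiliary coordinates zero, satisfies $q_1(\xi)=0$, and gives a symmetric matrix $(\xi_{ij})$ of rank at most one. The sum of two nonproportional symmetric matrices of rank one has rank two. Hence the kernel has dimension exactly one.

Choose $\xi\in\Z^n$ with coprime coordinates such that $C\xi=0$. For $p\ge7$, its reduction spans the kernel over $\FF_p$. Suppose that $p$ divides $\xi_{00}$. By \eqref{b3} and \eqref{b4}, Lemma \ref{nec} ii) applies with $m=U_0V_0$ and $m'=T_iT_i$. Then \eqref{b5} shows that $p$ divides every $\xi_{ii}$. Since $\xi_{ij}^2=\xi_{ii}\xi_{jj}$, it divides all the coordinates of $\xi$, which is impossible.

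Thus $\xi_{00}$ is not divisible by any prime $p\ge7$, so it is a unit of $K$. Put $v_i=\xi_{0i}/\xi_{00}\in K$. As the matrix has rank one, $\xi_{ij}=\xi_{00}v_iv_j$, and $q_1(\xi)=0$ gives $Q(a,v_1,\dots,v_r)=0$. By Lemma \ref{dioph}, we have $a\in\mathcal A$, and the claim is proved.

Since $\mathcal A$ is not computable, Theorem \ref{undec} holds for this value of $n$. For $n'=n+d$, add $d$ further auxiliary letters to the cyclic list, directly after $T_r$. They enter only the first sum in \eqref{w}, and the argument is unchanged. \qed

\end{document}
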